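# Macdonald Polynomials of Types $B_n$, $C_n$, $D_n$ with Arbitrary Diagrams: Stability, Hyperpolynomials and Folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stable limit of the spherical double affine Hecke algebras attached to the Koornwinder polynomials, with all six parameters free. The limit acts on symmetric functions, has a PBW basis with generators indexed by $(\mathbb Z^2\setminus 0)/\pm$, and inherits the modular automorphisms. It follows that the DAHA-Jones polynomials of types $B_n$, $C_n$, $D_n$, for any iterated torus knot and any diagram, are the values at $Z=t^n$ of Laurent polynomials independent of $n$. For torus knots this was conjectured by Cherednik. We also identify, in every rank, the folding coefficients from type $A_{2n-1}$ to type $C_n$ with branching coefficients from type $D$ to type $A$. This proves the two folding conjectures of Hoshino and Shiraishi.

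## 1 Introduction

This article studies how the theory of the Koornwinder polynomials $P_\lambda(x\,|\,a,b,c,d\,|\,q,t)$ depends on the rank $n$. Hoshino and Shiraishi [HS] found transition matrices for one column diagrams which are stable in $n$. They also proposed two folding formulas for longer rows. We prove stability for the whole spherical double affine Hecke algebra, and we treat folding in every rank.

Let $\mathbb F$ be the field of parameters and $\mathcal H_n$ the double affine Hecke algebra of type $C^\vee C_n$. It has an anti-involution $\phi$ and automorphisms $\tau_\pm$, all recalled in Section 3. Its spherical subalgebra acts on the ring $\Lambda_n$ of hyperoctahedrally symmetric Laurent polynomials in $x_1,\dots,x_n$.

Put $\Lambda=\mathbb F(Z)[p_1,p_2,\dots]$, and let $L_n\subset\Lambda$ consist of the elements with no pole at $Z=t^n$. Define
$$\pi_n\colon L_n\to\Lambda_n,\qquad Z\mapsto t^n,\qquad p_k\mapsto p_k(x)=\sum_{i=1}^n(x_i^k+x_i^{-k}).$$
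An $\mathbb F(Z)$-linear operator $H$ on $\Lambda$ is a *lift* of a sequence of operators $H_n$ on $\Lambda_n$ if
$$HL_n\subset L_n\quad\text{and}\quad \pi_nH=H_n\pi_n\qquad\text{for all } n\ge1 .$$
A sequence has at most one lift.

Attach to $\tau_+$ and $\tau_-$ the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For coprime $(r,s)$ with $r>0$, fix a word $\gamma_{r,s}$ whose matrix has first column $(r,s)$. We take it to be a word in $\tau_+,\tau_-$ if $s\ge0$, and in $\tau_+^{-1},\tau_-^{-1}$ if $s<0$. For $k\ge1$ set
$$U^{(n)}_{(kr,ks)}=\gamma_{r,s}\big(p_k(X)\big),\qquad U^{(n)}_{(0,k)}=p_k(Y).$$
Fix any total order on these indices $\mathbf m=(i,j)$, and give $U_{\mathbf m}$ the degree $|i|+|j|$.

**Theorem 1.1.**

1. *Each sequence $(U^{(n)}_{\mathbf m})_{n\ge1}$ has a lift $U_{\mathbf m}$.*
2. *The ordered monomials in the $U_{\mathbf m}$ form an $\mathbb F(Z)$-basis of the algebra $\mathcal E$ which they generate. For every $n$, the $U^{(n)}_{\mathbf m}$ generate the spherical subalgebra of $\mathcal H_n$.*
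3. *There are an anti-involution $\phi$ and automorphisms $\tau_\pm$ of $\mathcal E$ which are compatible with those of $\mathcal H_n$ for all $n$.*

The proof is given in Section 2.2.

Now take the parameters
$$(a,b,c,d)=(a,\,-a/v,\,q^{1/2}v,\,-q^{1/2}).\tag{1.1}$$
Write $x_\lambda=(at^{n-i}q^{\lambda_i})_{1\le i\le n}$. For a word $\gamma$ in $\tau_\pm^{\pm1}$ and $f\in\Lambda_n$, put $\gamma_*f=\gamma(f(X))\cdot1$. Fix words $\gamma_1,\dots,\gamma_l$, and set
$$J^{(n)}_\lambda=\frac{(\gamma_{1*}\cdots\gamma_{l*}P_\lambda)(x_\varnothing)}{P_\lambda(x_\varnothing)}.\tag{1.2}$$
The words encode an iterated torus knot, which is a torus knot when $l=1$. In the double affine Hecke algebra of a reduced root system $R$, the same formula defines the DAHA-Jones polynomial $JD^R_\lambda$ of this knot [C1, C2, CD]. We do not divide by the customary normalizing monomial.

Set
$$w=q^{1/2}aZ/t,\qquad (Z_0,Z_1,Z_2,Z_3)=(Z,\ abZ/t,\ acZ/t,\ adZ/t).\tag{1.3}$$
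Under (1.1) we have $Z_3=-w$ and $Z_0Z_1Z_2=-w^3t/q$.

**Theorem 1.2.** *For each partition $\lambda$ there is a rational function $\mathcal J_\lambda\in\mathbb Q(q^{1/2},t^{1/2},a,v,Z)$ with the following properties.*

1. *$\mathcal J_\lambda|_{Z=t^n}=J^{(n)}_\lambda$ for all $n\ge\max(1,\ell(\lambda))$.*
2. *$\mathcal J_{\lambda'}(q,t,a,v,Z)=\mathcal J_\lambda\big(t^{-1},q^{-1},a/(qt)^{1/2},v,Z\big)$.*
3. *$\mathcal J_\lambda$ is invariant under all permutations of $Z_0,Z_1,Z_2$, with $q,t,w$ kept fixed.*
4. *Each of the specializations in the table is a Laurent polynomial in $q^{1/2},t^{1/2},a,Z$. Its value at $Z=t^n$ is $JD^R_\lambda$, for every root system $R$ of the indicated series of rank $n\ge\ell(\lambda)$.*

| $R$ | specialization | parameters of $R$ in [C1] |
|---|---|---|
| $B_n$ | $v=a$ | base $q^{1/2}$, $t_{\rm short}=a$, $t_{\rm long}=t$ |
| $C_n$ | $v=1$ | base $q$, $t_{\rm short}=t$, $t_{\rm long}=a^2$ |
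| $D_n$ | $v=a=1$ | base $q$, parameter $t$ |

The proof is in Section 5. Part 4 gives the hyperpolynomials whose existence Cherednik conjectured in [C1] as a refinement of the Kauffman polynomials.

**Remark 1.3.** The type $A$ counterpart of Theorem 1.1 is due to Schiffmann and Vasserot [SV]. Cherednik's stabilization and duality conjectures in type $A$ were proved by Gorsky and Neguţ [GN]. To our knowledge, types $B$, $C$, $D$ have remained open.

Related stable algebras are known in the rational case [EKR] and in skein theory [MPS]. See [FJMV, BMP] for the quantum toroidal side. We do not identify $\mathcal E$ with any of these algebras.

Our main tools are Rains' lifted interpolation functions [R] and Okounkov's binomial formula [O1]. We read that formula as an orthogonality relation, as Okounkov did in type $A$ [O2].

We turn to folding. Let $P^A_\lambda$ be the ordinary Macdonald polynomial, and let $P^C_\mu$ be the Koornwinder polynomial with parameters $(\pm t^{1/2},\pm(qt)^{1/2})$. Define $e_{\lambda\mu}$ by
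$$P^A_\lambda(x_1,\dots,x_n,x_n^{-1},\dots,x_1^{-1})=\sum_\mu e_{\lambda\mu}P^C_\mu(x).$$
Put $s_i(\lambda)=t^{n-i+1}q^{\lambda_i}$. Let $\beta_m(s;\nu)$ be the branching coefficients of the asymptotically free eigenfunction from type $D_m$ to type $A_{m-1}$, defined in (6.1). They do not involve $n$.

**Theorem 1.4.** *Let $2\le m\le n$ and $\ell(\lambda)\le m$. Then $e_{\lambda\mu}=0$ unless $\ell(\mu)\le m$, and in that case*
$$e_{\lambda\mu}=\frac{b_\mu}{b_\lambda}\,(t/q)^{(|\lambda|-|\mu|)/2}\,\beta_m\big(s_1(\mu),\dots,s_m(\mu);\lambda-\mu\big).$$

**Corollary 1.5.** *Write $s_i=s_i(\lambda)$. If $\ell(\lambda)\le2\le n$, the nonzero coefficients have $\lambda-\mu=(k,k)$ with $k\ge0$, and*
$$e_{\lambda\mu}=\Big(\frac qt\Big)^k\frac{(t^{n-1}/s_1,\ t^{n-1}/s_2,\ t,\ q^{k+1}/ts_1s_2)_k}{(qt^{n-2}/s_1,\ qt^{n-2}/s_2,\ q,\ q^k/s_1s_2)_k}.$$
*If $\ell(\lambda)\le3\le n$, they have $\lambda_i-\mu_i=|\theta|-\theta_i$ with $\theta\in\mathbb Z_{\ge0}^3$, and*
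$$e_{\lambda\mu}=\Big(\frac qt\Big)^{|\theta|}\prod_{i=1}^3\frac{(t^{n-2}/s_i)_{|\theta|-\theta_i}}{(qt^{n-3}/s_i)_{|\theta|-\theta_i}}\,
\frac{(t,\ q^{|\theta|+1}s_i/ts_1s_2s_3)_{\theta_i}}{(q,\ q^{|\theta|}s_i/s_1s_2s_3)_{\theta_i}}
\prod_{i<j}\frac{(ts_j/s_i,\ q^{1-\theta_i}s_j/ts_i)_{\theta_j}}{(qs_j/s_i,\ q^{-\theta_i}s_j/s_i)_{\theta_j}}.$$
*Consequently, both folding conjectures of [HS, Section 9.5] are true.*

The one column case of folding is in [HS], and the rectangular case is due to Lee, Rains and Warnaar [LRW]. Theorem 1.4 rests on the kernel function of [KNS] and is close to Rains' Cauchy identity for lifted Koornwinder polynomials [R]. The product formulas come from $D_2=A_1\times A_1$ and $D_3=A_3$. We claim no product formula for $m\ge4$.

Section 2 collects three propositions and derives Theorem 1.1 from them. They are proved in Sections 3 and 4. Section 5 treats types $B_n$, $C_n$, $D_n$, and Section 6 treats folding.

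We write $(z)_k=(z;q)_k$ for $k\in\mathbb Z\cup\{\infty\}$, and $(z_1,\dots,z_r)_k=\prod_i(z_i)_k$. For a box $\square=(i,j)$ we put $\chi_\square=q^{j-1}t^{1-i}$. Finally,
$$b_\lambda=\prod_{(i,j)\in\lambda}\frac{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}{1-q^{\lambda_i-j+1}t^{\lambda'_j-i}}.$$

## 2 Collection of lifting rules and proof of Theorem 1.1

### 2.1 Bounded sequences and their lifts

Let $F_{i,j}\subset\mathcal H_n$ be spanned by the words in $T_1^{\pm1},\dots,T_n^{\pm1},X_1^{\pm1},Y_1^{\pm1}$ which have at most $i$ letters $X_1^{\pm1}$ and at most $j$ letters $Y_1^{\pm1}$. Put $F_N=\sum_{i+j\le N}F_{i,j}$. The degree of $x^\nu$ is $\sum_i|\nu_i|$. Let $e\in F_0$ be the symmetrizing idempotent, whose image is $\Lambda_n$.

**Proposition 2.1.**

1. *$\phi(F_{i,j})=F_{j,i}$ and $\tau_+^{\pm1}(F_{i,j})\subset F_{i+j,j}$.*
2. *An element of $F_N$ raises degrees by at most $N$.*
3. *The ordered monomials of degree $\le N$ in the $U^{(n)}_{\mathbf m}e$ span $eF_Ne$. They are linearly independent if $n\ge N$.*

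Call a sequence $(H_n)$ *bounded* if each $H_n\in\mathcal H_n$ commutes with $T_1,\dots,T_n$ and lies in $F_N$, for some $N$ independent of $n$. Such an $H_n$ acts on $\Lambda_n$. By Proposition 2.1(1), bounded sequences are preserved by $\phi$, by $\tau_+^{\pm1}$, and by $\tau_-^{\pm1}=\phi\tau_+^{\pm1}\phi$.

In Section 4 we define a nondegenerate form $\{\,,\}$ on $\Lambda$ and a semilinear bijection $\nabla$ of $\Lambda$.

**Proposition 2.2.** *If a bounded sequence $(H_n)$ has a lift $H$, then $H$ has an adjoint $H^*$, and $H^*$ is a lift of $(\phi(H_n))$.*

**Proposition 2.3.** *If a bounded sequence $(H_n)$ has a lift $H$, then $\nabla^{\pm1}H\nabla^{\mp1}$ is a lift of $(\tau_-^{\pm1}(H_n))$.*

### 2.2 Proof of the main theorem

*Proof of Theorem 1.1.* The bounded sequences which have a lift form an algebra. It contains $(p_k(X))$, whose lift is multiplication by $p_k$. By Propositions 2.2 and 2.3 it is closed under $\phi$ and $\tau_-^{\pm1}$, and hence under $\tau_+^{\pm1}$. This proves (1).

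Let $M_1,\dots,M_r$ be the ordered monomials of degree $\le N$ in the $U_{\mathbf m}$. A linear relation among them may be taken to have coprime coefficients in $\mathbb F[Z]$. It then specializes to a nontrivial relation in every rank, which contradicts Proposition 2.1(3). So the $M_j$ are independent.

Let $H$ be the lift of a bounded sequence in $F_N$, and suppose that $H,M_1,\dots,M_r$ are independent. Then some finite minor of their matrix entries, in the basis of monomials in the $p_k$, is a nonzero rational function of $Z$. For large $n$ this minor is nonzero at $Z=t^n$. Moreover, the finitely many monomials in the $p_k$ that occur remain independent under $\pi_n$. Hence $H_n$ is not in the span of the $M_j^{(n)}$, which again contradicts Proposition 2.1(3).

Thus the ordered monomials form a basis of the span of all lifts of bounded sequences. This span is an algebra, so it equals $\mathcal E$. The statement about generation is contained in Proposition 2.1(3). This proves (2).

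Finally, the semilinear operations $H\mapsto H^*$ and $H\mapsto\nabla^{\pm1}H\nabla^{\mp1}$ preserve this span. They define $\phi$ and $\tau_-^{\pm1}$ on $\mathcal E$, and we put $\tau_+=\phi\tau_-\phi$. This proves (3). ∎

## 3 The double affine Hecke algebra of type $C^\vee C_n$

### 3.1 Duality and the automorphism $\tau_+$

Let $\mathbb F=\mathbb Q(q^{1/2},t^{1/2},u^{1/2},v_1^{1/2},v_2^{1/2},v_3^{1/2})$, and put
$$a=(uv_1)^{1/2},\quad b=-(u/v_1)^{1/2},\quad c=(qv_2v_3)^{1/2},\quad d=-(qv_2/v_3)^{1/2}.$$
Everything in Sections 2–4 also holds, with the same proofs, when $v_1^{1/2}=v_2^{1/2}=v_3^{1/2}$. This is the case (1.1).

Let $\sigma_0$ send $x_1$ to $q/x_1$, let $\sigma_n$ invert $x_n$, and let $\sigma_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<n$. The algebra $\mathcal H_n$ is generated by the multiplication operators $X_i^{\pm1}=x_i^{\pm1}$ and Noumi's operators
$$T_0=v_2^{1/2}+v_2^{-1/2}\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2}(\sigma_0-1),$$
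$$T_i=t^{1/2}+t^{-1/2}\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}}(\sigma_i-1),\qquad
T_n=u^{1/2}+u^{-1/2}\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}(\sigma_n-1).$$
Put $Y_1=T_1\cdots T_n\cdots T_1T_0$ and $Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$. We also have $X_{i+1}=T_iX_iT_i$. Let $W$ be the hyperoctahedral group, and put $\operatorname{ev}(H)=(H1)(x_\varnothing^{-1})$.

**Theorem 3.1** ([S]).

1. *The $Y_i$ commute, and the elements $X^\nu T_\sigma Y^\kappa$, with $\nu,\kappa\in\mathbb Z^n$ and $\sigma\in W$, form a basis of $\mathcal H_n$.*
2. *There is an anti-involution $\phi$ which exchanges $v_1^{1/2}$ with $v_2^{1/2}$, exchanges $X_i$ with $Y_i^{-1}$, and fixes $T_1,\dots,T_n$. It satisfies $\operatorname{ev}(\phi(H))=\phi(\operatorname{ev}H)$.*
3. *$f(Y)P_\lambda=f(\phi(x_\lambda))P_\lambda$ for $f\in\Lambda_n$.*

Put $K^{(n)}_\lambda=P_\lambda/P_\lambda(x_\varnothing)$. By (2), the formula $\{A1,B1\}_n=\operatorname{ev}(\phi(B)A)$ defines a form which is linear in the first argument and $\phi$-semilinear in the second. By (2) and (3), for $f,g\in\Lambda_n$,
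$$\{Hf,g\}_n=\{f,\phi(H)g\}_n,\qquad \{f,K^{(n)}_\lambda\}_n=f(x_\lambda).\tag{3.1}$$

Following [St], let $\tau_+$ first exchange $v_2^{1/2}$ with $v_3^{1/2}$, and then conjugate by
$$G(x)=\prod_{i=1}^n\frac1{(qx_i/d,\ q/dx_i)_\infty}.$$
It fixes the $X_i$ and $T_1,\dots,T_n$, and it multiplies $\sigma_0$ by $(1-x_1/d)/(1-q/dx_1)$. Substituting in $T_0$ gives
$$\tau_+(T_0)=q^{-1/2}X_1T_0^{-1},\qquad \tau_+^{-1}(T_0)=q^{-1/2}T_0^{-1}X_1.\tag{3.2}$$
So $\tau_+$ is an automorphism of $\mathcal H_n$. Put $\tau_-=\phi\tau_+\phi$.

### 3.2 The filtration

*Proof of Proposition 2.1.* Part (1) follows from Theorem 3.1(2) and (3.2), since $T_0^{\pm1}\in F_{0,1}$. Part (2) holds because $T_0,\dots,T_n$ do not raise degrees.

For (3), note first that part (1) gives $U^{(n)}_{(i,j)}\in F_{|i|,|j|}$. Work over the local ring $O$ of the point at which all six square roots equal $1$.

For $0\le i\le n$, the operator $T_if(X)-(\sigma_if)(X)T_i$ is multiplication by a Laurent polynomial of degree at most $\deg f$. So in any word we can move the $X$'s to the left, without increasing their degree or the number of letters $T_0^{\pm1}$. The images of these relations under $\phi$, for $i\ge1$, then move the $Y$'s to the right. Hence $F_N$ is free over $O$, with basis the $X^\nu T_\sigma Y^\kappa$ of total degree $\le N$.

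Modulo the maximal ideal, $\mathcal H_n$ becomes $\mathbb Q[X^{\pm1},Y^{\pm1}]\rtimes W$. The direct summand $eF_Ne$ reduces to the space of $W$-invariants of degree $\le N$. By (3.2), $U^{(n)}_{(i,j)}$ reduces to
$$\sum_{h=1}^n\big(X_h^iY_h^{-j}+X_h^{-i}Y_h^{j}\big).$$
The products of these power sums of degree $\le N$ span the invariants of degree $\le N$. They are independent when $n\ge N$, because they are then triangular with respect to the orbit sums. Nakayama's lemma completes the proof. ∎

### 3.3 The automorphism $\tau_-$

Set
$$G_\lambda=\prod_{\square\in\lambda}\frac{1-qaZ\chi_\square/dt}{1-t/adZ\chi_\square}.\tag{3.3}$$
At $Z=t^n$ this equals $G(x_\lambda)/G(x_\varnothing)$. Let $\nabla_n$ be the $\tau_-$-semilinear map of $\Lambda_n$ defined by $\nabla_nK^{(n)}_\lambda=\phi(G_\lambda)^{-1}K^{(n)}_\lambda$, with $Z=t^n$.

**Lemma 3.2.** *If $H$ commutes with $T_1,\dots,T_n$, then $\tau_-(H)=\nabla_nH\nabla_n^{-1}$ on $\Lambda_n$.*

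*Proof.* Write $HK^{(n)}_\lambda=\sum_\mu h_{\lambda\mu}K^{(n)}_\mu$. By (3.1),
$$(\phi(H)f)(x_\lambda)=\sum_\mu\phi(h_{\lambda\mu})f(x_\mu).$$
On $\Lambda_n$, the element $\phi(H)$ acts as a difference operator $f\mapsto\sum_\nu c_\nu(x)f(q^\nu x)$. Its coefficients are regular at $x_\lambda$, and the points $q^\nu x_\lambda$ lie in distinct $W$-orbits. Therefore $c_{\mu-\lambda}(x_\lambda)=\phi(h_{\lambda\mu})$.

The operator $\phi(\tau_-H)=\tau_+(\phi H)$ has coefficients $\tau_+(c_\nu)\,G(x)/G(q^\nu x)$. Applying the previous paragraph to $\tau_-H$, we find that its matrix is $\phi(G_\lambda/G_\mu)\,\tau_-(h_{\lambda\mu})$. This is the matrix of $\nabla_nH\nabla_n^{-1}$. ∎

## 4 Interpolation functions and the lifts of $\phi$ and $\tau_-$

### 4.1 The evaluation form on $\Lambda$

Extend $\phi$ and $\tau_\pm$ to $\mathbb F(Z)$ by fixing $Z$. The map $\phi$ fixes each $Z_r$ in (1.3). For a partition $\lambda$, define the homomorphism $f\mapsto f(\lambda)$ from $\Lambda$ to $\mathbb F(Z)$ by
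$$p_k(\lambda)=a^k\frac{1-Z^k}{1-t^k}+a^{-k}\frac{1-Z^{-k}}{1-t^{-k}}+(q^{k/2}-q^{-k/2})\sum_{\square\in\lambda}\big((w\chi_\square)^k-(w\chi_\square)^{-k}\big).\tag{4.1}$$
At $Z=t^n$, with $\ell(\lambda)\le n$, this is evaluation at $x_\lambda$. Put
$$\mathcal N_\nu=\frac1{b_\nu}\prod_{\square\in\nu}\frac{\prod_{r=0}^3(1-Z_r\chi_\square)}{w\,\phi(w)\,\chi_\square^2}.\tag{4.2}$$

**Theorem 4.1** ([O1], [R, Sections 5 and 6]). *There are elements $I_\nu\in\mathbb Q(q,t)[a^{\pm1},Z^{\pm1}][p_1,p_2,\dots]$ with the following properties.*

1. *$I_\nu$ has degree $|\nu|$, and its top homogeneous part is the Macdonald function $P^A_\nu$.*
2. *$I_\nu(\lambda)=0$ unless $\nu\subset\lambda$. Up to a monomial,*
$$I_\nu(\nu)=\prod_{(i,j)\in\nu}\big(1-q^{\nu_i-j+1}t^{\nu'_j-i}\big)\big(1-w^2q^{\nu_i+j-2}t^{2-\nu'_j-i}\big).$$
3. *$\pi_nI_\nu=0$ if $\ell(\nu)>n$. The remaining $\pi_nI_\nu$ with $|\nu|\le k$ form a basis of the part of $\Lambda_n$ of degree $\le k$.*
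4. *For $\ell(\lambda)\le n$ we have $K^{(n)}_\lambda=\pi_nK_\lambda$, where*
$$K_\lambda=\sum_{\nu\subset\lambda}\frac{\phi(I_\nu(\lambda))}{\mathcal N_\nu}\,I_\nu .$$

Part (4) is the binomial formula combined with the evaluation formula.

Define a form on $\Lambda$, linear in the first argument and $\phi$-semilinear in the second, by
$$\{I_\mu,I_\nu\}=\delta_{\mu\nu}\,\mathcal N_\nu .$$
Since $\phi(\mathcal N_\nu)=\mathcal N_\nu$, we have $\{f,K_\lambda\}=f(\lambda)$. Comparing with (3.1), we obtain
$$\{\pi_nI_\mu,\pi_nI_\nu\}_n=\delta_{\mu\nu}\,\mathcal N_\nu|_{Z=t^n}.\tag{4.3}$$

The proofs below depend on the following observation. At $Z=t^n$, the function $\mathcal N_\nu$ is nonzero if $\ell(\nu)\le n$. If $\ell(\nu)>n$ it has a *simple* zero, which comes from the box $(n+1,1)$.

### 4.2 Proofs of the lifting rules

*Proof of Proposition 2.2.* Let $H_n\in F_N$ for all $n$, and write $HI_\mu=\sum_\nu h_{\nu\mu}I_\nu$. The adjoint must have the matrix
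$$h^*_{\mu\nu}=\phi(h_{\nu\mu})\,\mathcal N_\nu/\mathcal N_\mu .$$

We claim that each $h^*_{\mu\nu}$ is regular at every $Z=t^n$. This is clear if $\ell(\mu)\le n$. If both lengths exceed $n$, the two simple zeros cancel. If $\ell(\nu)\le n<\ell(\mu)$, then $\pi_nHI_\mu=H_n\pi_nI_\mu=0$. So $h_{\nu\mu}$ vanishes at $Z=t^n$ and cancels the zero of $\mathcal N_\mu$.

Let $\ell(\mu)\le n$. By (3.1) and (4.3), the value of $h^*_{\mu\nu}$ at $Z=t^n$ is the coefficient of $\pi_nI_\mu$ in $\phi(H_n)\pi_nI_\nu$. Both are zero when $\ell(\nu)>n$.

If $|\mu|>|\nu|+N$, this coefficient vanishes for all large $n$, by Proposition 2.1(1) and (2). The rational function $h^*_{\mu\nu}$ is then identically zero. Hence $H^*I_\nu=\sum_\mu h^*_{\mu\nu}I_\mu$ is a finite sum. By the two preceding paragraphs, $H^*$ is a lift of $(\phi(H_n))$. ∎

*Proof of Proposition 2.3.* Let $\nabla$ be the $\tau_-$-semilinear map with $\nabla K_\lambda=\phi(G_\lambda)^{-1}K_\lambda$. Put
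$$B_\lambda=K_\lambda\prod_{i=1}^{\ell(\lambda)}(1-Zt^{1-i}).$$
By Theorem 4.1 and the observation above, the $B_\lambda$ form a basis of $L_n$ over the local ring of $Z=t^n$. Moreover $\pi_nB_\lambda=0$ when $\ell(\lambda)>n$. Indeed, in the sum defining $B_\lambda$, the terms with $\ell(\nu)\le n$ have vanishing coefficients, and the other terms are killed by $\pi_n$.

We have $\nabla B_\lambda=\phi(G_\lambda)^{-1}B_\lambda$, and $\phi(G_\lambda)$ is a unit at $Z=t^n$. Thus $\nabla^{\pm1}$ preserves $L_n$, and $\pi_n\nabla=\nabla_n\pi_n$. Lemma 3.2 completes the proof. ∎

## 5 Degenerations to types $B_n$, $C_n$, $D_n$ and hyperpolynomials

In this section the parameters are those of (1.1). Then $\phi$ and $\tau_\pm$ are linear, and (3.3) becomes $G_\lambda=\prod_{\square\in\lambda}w\chi_\square$.

For $f\in\Lambda\subset\mathcal E$, put $\gamma_*f=\gamma(f)\cdot1$, and define
$$\mathcal J_\lambda=(\gamma_{1*}\cdots\gamma_{l*}K_\lambda)(\varnothing).$$
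The operator $\gamma(f)$ is obtained from multiplication by $f$ by repeatedly taking adjoints and conjugating by $\nabla^{\pm1}$. Hence $\mathcal J_\lambda$ lies in the field stated in Theorem 1.2. Theorem 1.1 gives $\pi_n\gamma_*=\gamma_*\pi_n$ on $L_n$, which proves Theorem 1.2(1).

### 5.1 Symmetries

*Proof of Theorem 1.2(2) and (3).* Let $\omega$ be the field automorphism
$$q^{1/2}\mapsto t^{-1/2},\qquad t^{1/2}\mapsto q^{-1/2},\qquad a\mapsto a/(qt)^{1/2},$$
which fixes $v$ and $Z$. It fixes $w$ and all the $Z_r$, and it sends $\chi_{(i,j)}$ to $\chi_{(j,i)}$. Extend it to a ring automorphism of $\Lambda$ which fixes each $p_k/(q^{k/2}-q^{-k/2})$. Then (4.1) gives
$$(\omega f)(\lambda')=\omega(f(\lambda)).$$

Up to a scalar, $I_\nu$ is the only element of degree $\le|\nu|$ which vanishes at all $\lambda\ne\nu$ with $|\lambda|\le|\nu|$. So $\omega I_\nu$ is a multiple of $I_{\nu'}$. We compare top parts using Macdonald's duality [M, VI (5.1)] and $P^A_\nu(q^{-1},t^{-1})=P^A_\nu(q,t)$. This gives
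$$\omega I_\nu=\big(-(q/t)^{1/2}\big)^{|\nu|}\,b_{\nu'}\,I_{\nu'} .$$
On the other hand $\omega(b_\nu)=(t/q)^{|\nu|}/b_{\nu'}$, so (4.2) gives
$$\omega(\mathcal N_\nu)=(q/t)^{|\nu|}\,b_{\nu'}^2\,\mathcal N_{\nu'} .$$
Therefore $\{\omega f,\omega g\}=\omega\{f,g\}$ and $\omega K_\lambda=K_{\lambda'}$.

Since $\omega(G_\lambda)=G_{\lambda'}$, the map $\omega$ commutes with $\nabla$. Hence it commutes with every $\gamma_*$, and $\omega(\mathcal J_\lambda)=\mathcal J_{\lambda'}$. This proves (2).

A permutation of $Z_0,Z_1,Z_2$ which fixes $q^{1/2},t^{1/2},w$ is also a field automorphism. Extend it to $\Lambda$ by fixing each $p_k-p_k(\varnothing)$. By (4.1), it commutes with all the evaluations. It therefore fixes $I_\nu$, and it visibly fixes $\mathcal N_\nu$ and $G_\nu$. As before, it fixes $\mathcal J_\lambda$. This proves (3). ∎

### 5.2 The denominator of $\mathcal J_\lambda$

**Lemma 5.1.** *Let $A$ be a Laurent polynomial ring over $\mathbb Q$ in $t^{1/2}$ and other variables. Let $\Phi(Z)$ be a rational function over $A$ such that $\Phi(t^n)\in A$ for all large $n$. Then $g\,\Phi\in A[Z^{\pm1}]$ for some nonzero $g\in\mathbb Q[t]$.*

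*Proof.* Write $\Phi=Z^kP/Q$ with $P,Q\in A[Z]$ coprime and $Q(0)\ne0$. Suppose that $\deg Q>0$. The resultant of $P$ and $Q$ is a nonzero element of $A$ which lies in the ideal $(P,Q)$. So it is divisible by $Q(t^n)$ for all large $n$. This is impossible, because the gap between the highest and lowest powers of $t$ in $Q(t^n)$ tends to infinity.

Thus $\Phi$ is a Laurent polynomial in $Z$. Its coefficients are recovered from finitely many values $\Phi(t^n)$ by inverting a Vandermonde matrix in powers of $t$. ∎

**Proposition 5.2.** *The function*
$$\Phi_\lambda=\mathcal J_\lambda\prod_{\square\in\lambda}\prod_{r=0}^3(1-Z_r\chi_\square)$$
*is a Laurent polynomial in $a,v,Z$ over $\mathbb Q(q^{1/2},t^{1/2})$. Its denominator has no factor depending on $q$ alone, and no factor depending on $t$ alone.*

*Proof.* Let $A=\mathbb Q[q^{\pm1/2},t^{\pm1/2},a^{\pm1},v^{\pm1/2}]$. The $A$-subalgebra of $\mathcal H_n$ generated by the $X_i^{\pm1}$ and $T_i^{\pm1}$ is stable under $\phi$ and $\tau_\pm^{\pm1}$. So each $\gamma_*$ preserves the symmetric Laurent polynomials over $A$.

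By Theorem 4.1, the element $K_\lambda\prod_{\square,r}(1-Z_r\chi_\square)$ has coefficients in $A[Z^{\pm1}]$ after multiplication by a nonzero polynomial in $q,t$. Lemma 5.1 now gives the first assertion.

In rank $n$, the image of this element is $P_\lambda$ times an element of $A$. To see this, compare the top coefficients in Theorem 4.1(4). The polynomial $P_\lambda$ is obtained from $1$ by applying intertwining operators and symmetrizing [S]. Every denominator arising in this construction involves $t$ or the parameters $a,v$, and none has a factor depending on $q$ alone. Hence the same is true of $\Phi_\lambda|_{Z=t^n}$. Inverting a Vandermonde matrix in powers of $t$, we see that it is true of $\Phi_\lambda$.

Finally, $\Phi_\lambda=\omega(\Phi_{\lambda'})$. So there is no factor depending on $t$ alone either. ∎

### 5.3 Comparison with the DAHA-Jones polynomials

We use the following facts about Cherednik's algebra of a reduced root system $R$, from [C1, C2, CD].

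- It has an anti-involution $\phi$, automorphisms $\tau_\pm$ with $\tau_-=\phi\tau_+\phi$, and an evaluation form satisfying (3.1).
- In the polynomial representation, $\tau_-$ is conjugation by the operator which multiplies the Macdonald polynomial $P_\lambda$ by $q^{-(\lambda,\lambda)/2-(\lambda,\rho_k)}$, in the notation of those papers.
- $JD^R_\lambda$ is a polynomial in the base and the parameters $t_{\rm short},t_{\rm long}$, up to a monomial factor.

*Proof of Theorem 1.2(4).* For each row of the table, the Macdonald polynomials of $R$ indexed by partitions are the corresponding specializations of the $P_\lambda$. In type $D_n$ with $\ell(\lambda)=n$, the polynomial $P_\lambda$ is the sum of the two Macdonald polynomials exchanged by the diagram automorphism. These two have the same DAHA-Jones polynomial. In all three cases the evaluation point is $x_\varnothing$, and the eigenvalue of $\tau_-$ is $\prod_{\square\in\lambda}(w\chi_\square)^{-1}$ at $Z=t^n$.

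Cherednik's operators $\gamma(f(X))$, for $f\in\Lambda_n$, preserve $\Lambda_n$. Indeed, they commute with $T_1,\dots,T_n$. They lie in the subalgebra generated by these elements and the $X_{\varepsilon_i}^{\pm1},Y_{\varepsilon_i}^{\pm1}$, since that subalgebra is stable under $\phi$ and $\tau_\pm^{\pm1}$. In type $D_n$ they also commute with the diagram automorphism.

For $\ell(\nu)\le n$, neither $\mathcal N_\nu$ nor $I_\nu(\nu)$ vanishes at $Z=t^n$ under these specializations. So the $K^{(n)}_\lambda$ specialize to a basis, and the form (4.3) remains nondegenerate.

Thus Cherednik's operators and the specializations of ours arise from multiplication by $f$ by the same two rules: taking the adjoint for the same form, and conjugating by the same $\nabla_n$. They therefore coincide on $\Lambda_n$. It follows that $J^{(n)}_\lambda$ specializes to $JD^R_\lambda$.

By Proposition 5.2, $\mathcal J_\lambda$ can be specialized, and the denominator of the result has no factor depending on $t$ alone. The values of the result at $Z=t^n$ are the Laurent polynomials $JD^R_\lambda$. So by Lemma 5.1 its denominator divides a polynomial in $t$ alone. Hence the denominator is a unit. ∎

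**Remark 5.3.** We have not shown that $\mathcal J_\lambda$ is a Laurent polynomial for general $v$. In that generality we prove only Proposition 5.2.

## 6 Folding of $A_{2n-1}$ eigenfunctions

### 6.1 The branching coefficients $\beta_m$

Let $\varphi^{(A_{m-1})}(s\,|\,y)$ be the asymptotically free eigenfunction of type $A_{m-1}$, normalized as in [HS, Section 9.1]. It is a power series in the $y_{i+1}/y_i$ and depends only on the ratios of the $s_i$. After multiplication by its leading monomial, it is a joint eigenfunction of the Macdonald operators [BFS, NS]. For $s=s(\lambda)$ we have $y^\lambda\varphi^{(A_{m-1})}=P^A_\lambda(y)$.

Let $\mathcal D_y$ be Koornwinder's operator in $y_1,\dots,y_m$ with the type $D_m$ parameters $(\pm1,\pm q^{1/2})$, normalized as in [HS, Section 3.1]. Define $\xi$ by $q^{\xi_i}=t^{i-1}s_i$. Let $\psi_m(s\,|\,y)$ be the power series in
$$y_2/y_1,\ \dots,\ y_m/y_{m-1},\ y_1y_2$$
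with constant term $1$ for which $y^\xi\psi_m$ is an eigenfunction of $\mathcal D_y$. This is the asymptotically free eigenfunction of type $D_m$ in the variables $y_m^{-1},\dots,y_1^{-1}$. By triangularity there is a unique expansion
$$\psi_m(s\,|\,y)=\sum_\nu\beta_m(s;\nu)\,y^\nu\,\varphi^{(A_{m-1})}(q^\nu s\,|\,y),\qquad\beta_m(s;0)=1.\tag{6.1}$$

For $\mu\in\mathbb Z^n$, put $\varepsilon(\mu)=\sum_{i=1}^n\big(s_i(\mu)+s_i(\mu)^{-1}\big)$. This function is injective, because its terms carry distinct powers of $t$. The same is true of the type $A$ eigenvalue. Hence all the series in this section are regular at $s=s(\mu)$.

### 6.2 Proof of Theorem 1.4

Write $t=q^\kappa$, and put
$$\Pi=\prod_{i=1}^m\prod_{j=1}^n\prod_{\pm}\frac{(q^{1/2}t^{1/2}y_ix_j^{\pm1})_\infty}{(q^{1/2}t^{-1/2}y_ix_j^{\pm1})_\infty}.$$
The Cauchy type kernel identity of [KNS] concerns Koornwinder's operator in $x$ with parameters $(a,b,c,d)$ and his operator in $y$ with parameters $(qt)^{1/2}(a^{-1},b^{-1},c^{-1},d^{-1})$. It states that their difference acts on $(y_1\cdots y_m)^{n\kappa}\Pi$ by a constant. For the parameters of $P^C_\mu$, the second operator is $\mathcal D_y$.

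Macdonald's Cauchy identity [M, VI (4.13)] gives
$$\Pi=\sum_\mu P^C_\mu(x)F_\mu(y),\qquad F_\mu=\sum_{\ell(\lambda)\le m}b_\lambda\,(q/t)^{|\lambda|/2}\,e_{\lambda\mu}\,P^A_\lambda(y).\tag{6.2}$$
So $(y_1\cdots y_m)^{n\kappa}F_\mu$ satisfies the eigenvalue equation for $\mathcal D_y$, with eigenvalue $\varepsilon(\mu)+c_1$. Here $c_1$ does not depend on $\mu$.

Give $y_i$ the height $i$. Modulo terms of greater height, $\mathcal D_y$ multiplies $(y_1\cdots y_m)^{n\kappa}y^\nu$ by $\varepsilon(\nu)+c_2$. Here $\nu$ is padded with zeros and $c_2$ is a constant. Since $F_\varnothing$ has constant term $1$, we have $c_1=c_2$.

Consequently, the only possible term of least height in $F_\mu$ is $y^\mu$. This shows that $F_\mu=0$ if $\ell(\mu)>m$. Otherwise, subtract a suitable multiple of $y^\mu\psi_m(s(\mu)\,|\,y)$ and repeat the argument. We find that $F_\mu$ equals that multiple.

Now compare (6.1) with (6.2). Since $e_{\mu\mu}=1$, the multiple is $b_\mu(q/t)^{|\mu|/2}$. The coefficient of $P^A_\lambda(y)$ gives the stated formula. ∎

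### 6.3 Two and three rows

*Proof of Corollary 1.5.* Put $\nu=\lambda-\mu$, $s=s(\lambda)$ and $s'=s(\mu)=q^{-\nu}s$. Grouping the boxes in $b_\lambda$ by rows gives
$$\frac{b_\mu}{b_\lambda}=\Big(\frac qt\Big)^{\sum_i\nu_i}\prod_{i=1}^m\frac{(t^{n-m+1}/s_i)_{\nu_i}}{(qt^{n-m}/s_i)_{\nu_i}}\prod_{i<j}\frac{(ts_j/s_i,\ qs_j/ts_i)_{\nu_i-\nu_j}}{(qs_j/s_i,\ s_j/s_i)_{\nu_i-\nu_j}}.\tag{6.3}$$
We also use the reversal formula
$$\frac{(tz)_k}{(qz)_k}=\Big(\frac tq\Big)^k\frac{(q^{1-k}/tz)_k}{(q^{-k}/z)_k}.\tag{6.4}$$

Let $m=2$. Up to an additive constant, $\mathcal D_y$ is the product of two Macdonald operators of type $A_1$, in the variables $y_2/y_1$ and $y_1y_2$. Hence only $\nu=(k,k)$ occurs, and
$$\beta_2(s';\nu)=\Big(\frac qt\Big)^k\frac{(t,\ ts'_1s'_2)_k}{(q,\ qs'_1s'_2)_k}.$$
Theorem 1.4, (6.3) and (6.4) give the first formula.

Let $m=3$. Put $y_i=z_iz_4$, with $z_1z_2z_3z_4=1$. Up to a scalar factor and an additive constant, $\mathcal D_y$ becomes the second Macdonald operator in $z_1,\dots,z_4$. Comparing leading exponents gives
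$$\psi_3(s'\,|\,y)=\varphi^{(A_3)}(s'_1,s'_2,s'_3,s'_4\,|\,z),\qquad s'_4=s'_1s'_2s'_3 .$$
We have $z_4/z_i=y_1y_2y_3/y_i$. So the branching formula from $A_3$ to $A_2$ ([BFS, NS]; see [HS, Section 9.1]) shows that only $\nu_i=|\theta|-\theta_i$ occurs, with
$$\beta_3(s';\nu)=\prod_{1\le i<j\le4}\frac{(ts'_j/s'_i)_{\theta_i}}{(qs'_j/s'_i)_{\theta_i}}\prod_{1\le i\le j\le3}\frac{(q^{1-\theta_j}s'_j/ts'_i)_{\theta_i}}{(q^{-\theta_j}s'_j/s'_i)_{\theta_i}}.$$
There are three kinds of factors.

- Those with $i=j$ give $(q/t)^{\theta_i}(t)_{\theta_i}/(q)_{\theta_i}$.
- Those with $j=4$ give, by (6.4),
$$\Big(\frac tq\Big)^{\theta_i}\frac{(q^{|\theta|+1}s_i/ts_1s_2s_3)_{\theta_i}}{(q^{|\theta|}s_i/s_1s_2s_3)_{\theta_i}}.$$
- For $i<j\le3$, put $r=s_j/s_i$ and $\delta=\theta_j-\theta_i=\nu_i-\nu_j$. These factors combine with the corresponding factor of (6.3):
$$\frac{(tq^\delta r,\ q^{1-\theta_i}r/t)_{\theta_i}}{(q^{1+\delta}r,\ q^{-\theta_i}r)_{\theta_i}}\cdot\frac{(tr,\ qr/t)_\delta}{(qr,\ r)_\delta}=\frac{(tr,\ q^{1-\theta_i}r/t)_{\theta_j}}{(qr,\ q^{-\theta_i}r)_{\theta_j}}.$$

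Collecting them gives the second formula.

Finally, take $m=n$, and expand the folded series of [HS] as
$$\widetilde\varphi^{(A_{2n-1})}(s\,|\,x)=\sum_\nu e_n(s;\nu)\,x^{-\nu}\varphi^{(C_n)}(q^{-\nu}s\,|\,x).$$
Each $e_n(s;\nu)$ is rational in $s$. At $s=s(\lambda)$ it equals $e_{\lambda,\lambda-\nu}$ if $\lambda$ and $\lambda-\nu$ are partitions. For fixed $\nu$, these points are Zariski dense. So Theorem 1.4 together with (6.3) determines $e_n(s;\nu)$ identically in $s$, in every rank.

For $n=2$ and $n=3$ we obtain the two formulas of Corollary 1.5. With $k=\mu_{12}$ and $(\theta_1,\theta_2,\theta_3)=(\mu_{23},\mu_{13},\mu_{12})$, they are exactly the coefficients $e_2$ and $e_3$ conjectured in [HS, Section 9.5]. ∎
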